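\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\K}{\overleftrightarrow{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\vol}{\operatorname{vol}}

\title{Separators for Directed Graphs Excluding a Butterfly Minor\\ Using Eulerian Reweightings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a separator theorem for directed graphs that exclude a butterfly minor, using multicommodity flows that give Eulerian reweightings in the sense of Lau, Tung and Wang.

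Our first theorem states that an $n$-vertex directed graph with no complete butterfly minor on $h$ vertices has a set of
\[
O(h\log h\cdot\sqrt n)
\]
vertices whose deletion leaves only strong components with at most $n/2$ vertices. This extends the theorems of Lipton--Tarjan and Alon--Seymour--Thomas to every proper butterfly-minor-closed class. The bound is optimal for each fixed $h\ge5$, and its dependence on $h$ is optimal up to the factor $\log h$.

Our second theorem states that in these graphs a single Eulerian reweighting, given by a product multicommodity flow, certifies the directed vertex expansion within a factor of $O(\log h)$. This flow-cut gap is tight.

As consequences, such graphs have directed pathwidth $O(h\log h\cdot\sqrt n)$, and their Hamiltonian cycles and permanents can be computed in subexponential time.
\end{abstract}

\section{Introduction}

The separator theorem for minor-free graphs says that an $n$-vertex undirected graph $G$ with no $K_h$ minor has a vertex set $X$ with
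\begin{equation}\label{e:AST}
|X|\lesssim h\sqrt n
\end{equation}
such that each component of $G-X$ has at most $n/2$ vertices. Lipton and Tarjan~\cite{LT79} proved the planar case. Alon, Seymour and Thomas~\cite{AST90} proved the bound $O(h^{3/2}\sqrt n)$ and conjectured \eqref{e:AST}, which was recently established by Lin~\cite{Lin26} and by Conroy, Le and Spalding-Jamieson~\cite{CLS26}. A companion result is that the uniform flow-cut gap of these graphs depends only on $h$~\cite{KPR93}, and is in fact $O(\log h)$~\cite{CF25}. The two results underlie many divide-and-conquer algorithms on minor-free graphs.

Structural theory for directed graphs is built on \emph{butterfly minors}~\cite{JRST01}. There is a grid theorem~\cite{KK15} and there are flat wall theorems~\cite{GKKK20,HKKW26} for this relation, but to our knowledge there is no separator theorem. One cannot apply \eqref{e:AST} to the underlying undirected graph, which may be complete. For example, a transitive tournament with one added arc from its last vertex to its first is strongly connected, yet has no complete butterfly minor on three vertices. This leaves the directed form of the separator problem: does excluding a fixed butterfly minor force directed separators of size $O(\sqrt n)$? We show that it does.

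Our use of Eulerian flows draws on an idea of Lau, Tung and Wang~\cite{LTW22}. They certify the expansion of a directed graph by optimizing over its capacity-respecting \emph{Eulerian reweightings}, which can then be treated as undirected graphs. When no good reweighting exists, they round a dual solution to a sparse directed cut. We use Eulerian flows to construct minors from an undirected pattern.

\subsection{Our Results}

Throughout, $h\ge2$, and $\K_h$ is the directed graph on $h$ vertices with both arcs between every two vertices.

\subsubsection{Separator Theorem for Butterfly Minors}

\begin{definition}[Butterfly Minor~\cite{JRST01}]
An arc $uv$ is contractible if it is the only arc leaving $u$ or the only arc entering $v$. A butterfly minor of $G$ is a graph obtained from a subgraph of $G$ by repeatedly contracting contractible arcs.
\end{definition}

\begin{theorem}[Directed Separator Theorem]\label{thm:separator}
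Let $G=(V,E)$ be a directed graph with no $\K_h$ butterfly minor. For any costs $c:V\to\R_{>0}$ and any probability distribution $\pi$ on $V$, there is a set $X\subseteq V$ with
\[
c(X)\lesssim h\log h\cdot\|c\|_2
\]
such that every strong component $C$ of $G-X$ has $\pi(C)\le1/2$. In particular, unit costs give $|X|\lesssim h\log h\cdot\sqrt n$.
\end{theorem}

Every directed graph on $h$ vertices is a subgraph of $\K_h$, so the theorem covers every proper butterfly-minor-closed class. If an undirected graph has no $K_h$ minor, then its bidirected version has no $\K_h$ butterfly minor. Hence square grids show that the factor $\sqrt n$ is needed for $h\ge5$, and cubic expanders, where $h=\Theta(\sqrt n)$, show that the factor $h$ is needed. We do not know whether the factor $\log h$ is needed. For bidirected graphs it is not, by \eqref{e:AST}.

\subsubsection{Flow-Cut Gap for Directed Vertex Expansion}

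In the following definitions, $c:V\to\R_{>0}$ is a capacity function and $\pi$ is a probability distribution with positive entries.

\begin{definition}[Directed Vertex Expansion]
A separation of a directed graph is a partition $(A,X,B)$ of its vertices, with empty parts allowed, such that no arc goes from $A$ to $B$. Define
\[
\psi(G):=\min\frac{c(X)}{\min\{\pi(A\cup X),\pi(B\cup X)\}},
\]
where the minimum is over the separations with positive denominator.
\end{definition}

For $c=\pi$, this is within a factor of two of the directed vertex expansion in~\cite{LTW22}. We certify it by reweightings that come with a decomposition into closed walks.

\begin{definition}[Roundtrip Flow]
An $(x,y)$-roundtrip $W$ consists of a directed path from $x$ to $y$ and a directed path from $y$ to $x$. We call $x$ and $y$ its terminals, and allow $x=y$. A roundtrip flow $f$ assigns nonnegative weights to roundtrips so that, for every ordered pair $(x,y)$, the total weight $f(x,y)$ of the $(x,y)$-roundtrips is at most $\pi(x)\pi(y)$.

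The value of $f$ is its total weight. Let $\load_f(v):=\sum_W f(W)\,n_W(v)$, where $n_W(v)\in\{0,1,2\}$ counts the paths of $W$ containing $v$. The throughput of $f$ is $\min_v c(v)/\load_f(v)$. Let $\theta^*(G)$ be the maximum throughput of a roundtrip flow of value one, or zero if there is no such flow.
\end{definition}

Adding up the roundtrips of $f$ and scaling by the throughput gives an Eulerian reweighting of $G$ in which each vertex $v$ has out-degree at most $c(v)$. The quantity $\theta^*(G)$ is the value of a concurrent flow linear program, so it is computable in polynomial time.

\begin{theorem}[Flow-Cut Gap for Butterfly Minors]\label{thm:gap}
For any directed graph $G$ with no $\K_h$ butterfly minor, and any positive $c$ and $\pi$,
\[
\theta^*(G)\lesssim\psi(G)\lesssim\theta^*(G)\cdot\log h.
\]
\end{theorem}

The factor $\log h$ is tight. A bidirected cubic expander with unit capacities and uniform $\pi$ has $\psi=\Omega(n)$, while $\theta^*=O(n/\log n)$ because its average distance is $\Omega(\log n)$.

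\subsubsection{Width Parameters and Subexponential Algorithms}

The directed pathwidth of $G$ is the least $k$ for which the vertices can be ordered so that every prefix has at most $k$ vertices with an in-neighbor outside the prefix. It is an upper bound on directed treewidth, up to a constant factor.

\begin{corollary}[Pathwidth and Algorithms]\label{cor:algorithms}
An $n$-vertex directed graph $G$ with no $\K_h$ butterfly minor has directed pathwidth $O(h\log h\cdot\sqrt n)$. One can find a minimum-weight Hamiltonian cycle of $G$, and compute the permanent of any matrix whose off-diagonal support is $G$, with $n^{O(h\log h\cdot\sqrt n)}$ arithmetic operations.
\end{corollary}

The permanent is \#P-hard already for $h=5$. This follows from~\cite{GTW23} and the correspondence between matching minors and butterfly minors.

\subsection{Techniques}

Our proof shares three ingredients with~\cite{LTW22}: optimizing over Eulerian reweightings, passing to the dual by the minimax theorem, and threshold rounding in two directions. Our objective is a throughput rather than an eigenvalue, which avoids the square-root loss in Cheeger's inequality.

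The key parameter is the \emph{crossing weight} of a flow, which is the probability that two independent roundtrips meet. Roundtrips are strongly connected, so they can be glued along an undirected pattern without regard to directions. We use this to turn a flow of crossing weight $O(1/h^2)$ into a $\K_h$ butterfly minor. The sampling step is the almost-embedding method of Korhonen and Lokshtanov~\cite{KL24}. Closed walks were used as connected pieces in a similar way in~\cite{MPRS22}.

The main task is to show that a large flow-cut gap also produces a flow of small crossing weight. There are two new steps.

The first is a pruning procedure that deletes sparse cuts and \emph{recomputes the optimal reweighting} after each deletion. Deleting a fraction of the dual volume lowers the throughput by at least the same fraction, so the cuts can be charged to the throughput. When the procedure stops, the remaining graph expands with respect to its own optimal dual solution.

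The second is a bound on crossings in the pruned graph. Threshold rounding shows that any two sets of non-negligible measure are close to each other, whereas the gap forces typical roundtrips to be long. Both can hold only if almost every vertex has a tiny in-ball and a tiny out-ball at the scale of a roundtrip. Roundtrips through such vertices rarely meet.

\subsection{Related Work}

\textbf{Separators for Undirected Graphs}: One line of work grows a clique minor greedily~\cite{AST90,PRS94,Le26}. It relies on discarding a branch set that has no neighbor in the unexplored part. In a directed graph, a branch set may have no out-neighbor there and still lie on a cycle through that part, and we do not know how to repair this step. A second line uses multicommodity flows~\cite{BLR10,KL24,SJ25}. It reaches $O(h\log h\cdot\sqrt n)$~\cite{Le26} by means of the padded decompositions of~\cite{CF25}. Theorem~\ref{thm:separator} attains this bound for directed graphs, without padded decompositions.

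\textbf{Flow-Cut Gaps for Directed Graphs}: Leighton and Rao~\cite{LR99} proved a gap of $O(\log n)$ for uniform demands in any directed graph. Combining their theorem with the sampling method of~\cite{KL24} gives separators of size $O(h\sqrt n\log n)$. This is the best bound that we can extract from earlier work, and it is not $O(\sqrt n)$ for any $h\ge5$. Work on directed embeddings and decompositions~\cite{KS21,AF26} treats classes defined through the underlying undirected graph, such as planar graphs. Our pruning builds on region growing~\cite{LR99}, in which the dual solution is kept fixed.

\section{Preliminaries}

We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$. Logarithms are in base two. For a function $w$ on the vertices, $w(S):=\sum_{v\in S}w(v)$.

\subsubsection*{Separations and Distances}

A \emph{lighter side} of a separation $(A,X,B)$ is a set $S\in\{A,B\}$ with $\pi(S)=\min\{\pi(A),\pi(B)\}$. If $\psi(G)>0$, then $G$ is strongly connected.

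Given vertex lengths $\ell\ge0$, the length of a path is the sum of $\ell$ over all its vertices, including both ends. The length $\ell(W)$ of a roundtrip is the sum of the lengths of its two paths. The distance $d(x,y)$ is the least length of a directed path from $x$ to $y$, so $d(x,z)\le d(x,y)+d(y,z)$. The distance from one set to another is the minimum over their elements.

\subsubsection*{Local Lemma}

We use the following form of the Lov\'asz local lemma. It is obtained from the general form~\cite[Lemma 5.1.1]{AS16} by giving each event twice its probability as its parameter.

\begin{lemma}[Local Lemma]\label{lem:LLL}
Consider finitely many events, each determined by a set of variables from an independent family. Suppose that for each event, the probabilities of the events sharing a variable with it, itself included, sum to at most $1/4$. Then with positive probability no event occurs.
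\end{lemma}

\section{Separators and Flow-Cut Gaps for Directed Graphs}

We prove the easy direction of Theorem~\ref{thm:gap} in Section~\ref{sec:easy}, and introduce partial flows and their duals in Section~\ref{sec:partial}. In Section~\ref{sec:crossing} we reduce both main theorems to two statements about crossing weight. These are proved in Sections~\ref{sec:sampling} and~\ref{sec:small}.

\subsection{Easy Direction}\label{sec:easy}

\begin{proposition}[Easy Direction]\label{prop:easy}
Every directed graph satisfies $\theta^*(G)\le2\psi(G)$.
\end{proposition}
\begin{proof}
Let $(A,X,B)$ be a separation. Every path from $A\cup X$ to $B\cup X$ meets $X$, so
$\theta^*(G)\,\pi(A\cup X)\,\pi(B\cup X)\le c(X)$.
The larger of $\pi(A\cup X)$ and $\pi(B\cup X)$ is at least $1/2$.
\end{proof}

\subsection{Partial Flows and Duality}\label{sec:partial}

We will delete a few vertices, so it is convenient to leave a little demand unrouted.

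\begin{definition}[Partial Flow]
For $H\subseteq V$, a partial flow in $H$ is a roundtrip flow of value exactly $0.99$ whose roundtrips lie in $G[H]$. The distribution $\pi$ is not renormalized. Let $\theta(H)$ be the maximum throughput of a partial flow in $H$, or zero if there is none.
\end{definition}

\begin{lemma}[Dual Lengths]\label{lem:dual}
Suppose $\theta(H)>0$. There are lengths $\ell_H:H\to\R_{\ge0}$ with the following properties, where $\vol_H(S):=\sum_{v\in S}c(v)\ell_H(v)$.
\begin{enumerate}
\item[(a)] $\vol_H(H)=1$.
\item[(b)] The minimum of the cost $\sum_W f(W)\ell_H(W)$ over partial flows $f$ in $H$ is $1/\theta(H)$, and every partial flow of maximum throughput attains it.
\item[(c)] $\theta(H')\le\theta(H)\cdot\vol_H(H')$ for every $H'\subseteq H$.
\end{enumerate}
\end{lemma}
\begin{proof}
The partial flows in $H$ form a nonempty polytope, and
\[
\frac1{\theta(H)}=\min_f\ \max_{\ell\ge0:\ \sum_v c(v)\ell(v)=1}\ \sum_{v\in H}\load_f(v)\ell(v).
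\]
The sum equals $\sum_Wf(W)\ell(W)$. By the minimax theorem, there is a feasible $\ell_H$ for which the minimum cost is $1/\theta(H)$. If $\theta(H')>0$, then a maximum-throughput partial flow in $H'$ is also a partial flow in $H$, and it has cost at most $\vol_H(H')/\theta(H')$. This gives (c), and taking $H'=H$ gives the rest of (b).
\end{proof}

When $\theta(H)=0$ we set $\ell_H:=0$, and (c) still holds. The next lemma is a routine argument that recovers the unrouted demand.

\begin{lemma}[Completing a Partial Flow]\label{lem:complete}
If $\psi:=\psi(G)>0$, then $1/\theta^*(G)\le16/\theta(V)+4/\psi$.
\end{lemma}
\begin{proof}
Let $f$ be a partial flow with throughput $\theta(V)$, and let $p(x,y):=f(x,y)/(\pi(x)\pi(y))\in[0,1]$. Call $x$ good if $\sum_y\pi(y)p(x,y)\ge3/4$. By Markov's inequality, the set $U$ of the other vertices has $\pi(U)\le0.04$.

For good $x$ and $x'$, we have $\sigma(x,x'):=\sum_y\pi(y)p(x,y)p(x',y)\ge1/2$. For every $y$, every $(x,y)$-roundtrip $W$ and every $(x',y)$-roundtrip $W'$, send
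\[
\frac{f(W)f(W')}{\pi(y)\,\sigma(x,x')}
\]
units from $x$ to $x'$ along the first path of $W$ and the second path of $W'$. This sends $\pi(x)\pi(x')$ units in total. Each path of a roundtrip $W$ is used with total weight at most $2f(W)$, so the load is at most $2c/\theta(V)$.

Next, we can send $\pi(x)$ units from each $x\in U$ to the good vertices with load at most $c/\psi$, so that each good $y$ receives at most $\pi(y)$. Indeed, a minimum cut for this problem is a separation $(A,X,B)$, and its capacity is
\[
c(X)/\psi+\pi(U\cap B)+\pi(A\setminus U).
\]
Since $c(X)/\psi$ is at least $\pi(A\cup X)$ or at least $\pi(B\cup X)$, this capacity is at least $\min\{\pi(U),\pi(V\setminus U)\}=\pi(U)$. The same holds with all arcs reversed.

These two flows give each vertex a random good out-proxy and a random good in-proxy, with a good vertex serving as its own proxy. Route from $x$ to $y$ through the out-proxy of $x$ and the in-proxy of $y$, chosen independently. The demand between two good vertices grows by a factor of at most four. So all demands $\pi(x)\pi(y)$ are routed with load at most $(8/\theta(V)+2/\psi)c$. Shortening walks to paths and pairing opposite paths into roundtrips at most doubles this load.
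\end{proof}

\subsection{Crossing Weight}\label{sec:crossing}

\begin{definition}[Crossing Weight]
The crossing weight of a roundtrip flow $f$ is $\chi(f):=\sum f(W)f(W')$, where the sum is over all ordered pairs $(W,W')$ of roundtrips with a common vertex.
\end{definition}

\begin{theorem}[Minors from Small Crossing Weight]\label{thm:sampling}
If $G$ has a roundtrip flow $f$ of value at least $79/80$ with $\chi(f)\le1/(400h^2)$, then $G$ has a $\K_h$ butterfly minor.
\end{theorem}

\begin{theorem}[Small Crossing Weight from a Large Gap]\label{thm:small}
Let $0<\delta\le10^{-5}$, $k:=\lfloor\log(2/\delta)\rfloor+1$ and $M:=100(4k+2)$. If $\psi(G)>1600M\cdot\theta(V)$, then $G$ has a roundtrip flow of value at least $79/80$ and crossing weight at most $86\delta$.
\end{theorem}

We first derive the main results from these two statements.

\begin{proof}[Proof of Theorems~\ref{thm:separator} and~\ref{thm:gap}]
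Take $\delta:=(200h)^{-2}$, so that $86\delta\le1/(400h^2)$ and $M\lesssim\log h$. Since $G$ has no $\K_h$ butterfly minor, Theorems~\ref{thm:sampling} and~\ref{thm:small} give
\begin{equation}\label{e:partial-gap}
\psi(G)\lesssim\theta(V)\cdot\log h.
\end{equation}
Together with Lemma~\ref{lem:complete} and Proposition~\ref{prop:easy}, this proves Theorem~\ref{thm:gap}.

If $\theta(V)>0$, then a partial flow $f$ of maximum throughput satisfies
\[
\chi(f)\le\sum_v\load_f(v)^2\le\|c\|_2^2/\theta(V)^2.
\]
Hence $\theta(V)\le20h\|c\|_2$ by Theorem~\ref{thm:sampling}. By \eqref{e:partial-gap}, we get $\psi(G)\le\Gamma$ for some $\Gamma\lesssim h\log h\cdot\|c\|_2$. The same $\Gamma$ works for every induced subgraph and every positive distribution on it.

For Theorem~\ref{thm:separator}, we may assume that $\pi$ is positive, by perturbing it and taking a limit. Start with $H:=V$. While $\pi(H)>1/2$, apply the bound to $G[H]$ with the distribution $\pi/\pi(H)$. It gives a separation $(A,X',B)$ with a lighter side $S$ such that $S\cup X'\neq\emptyset$ and $c(X')\le2\Gamma\cdot\pi(S\cup X')$. Remove $S\cup X'$ from $H$.

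Let $X$ be the union of all the sets $X'$. The removed sets are disjoint, so $c(X)\le2\Gamma$. Each strong component of $G-X$ lies in one of the sets $S$ or in the final set $H$, and all of these have $\pi$-weight at most $1/2$.
\end{proof}

\subsection{Butterfly Minors by Sampling}\label{sec:sampling}

We prove Theorem~\ref{thm:sampling} by placing roundtrips on the edges of an undirected pattern $F$. For each $i\in\{1,\dots,h\}$, the pattern has two paths $a_{i,1}\cdots a_{i,h}$ and $b_{i,1}\cdots b_{i,h}$. For all $i$ and $j$, including $i=j$, it has a \emph{connector}, which is a path with three edges from $b_{i,j}$ to $a_{j,i}$ through two new nodes. Thus $F$ has maximum degree at most three and at most $5h^2$ edges. Fix an order on the two ends of each edge.

\paragraph{Sampling:}
Choose a vertex $x_a\sim\pi$ independently for every node $a$ of $F$. For every edge $e=ab$, use an independent random variable to choose an $(x_a,x_b)$-roundtrip $W_e$. Each such roundtrip $W$ is chosen with probability $f(W)/(\pi(x_a)\pi(x_b))$, and with the remaining probability the edge \emph{fails}. Unconditionally, $\Pr[W_e=W]=f(W)$.

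There are two kinds of bad events. An edge fails with probability at most $1/80$. Two edges with no common node receive intersecting roundtrips with probability $\chi(f)$, as their choices are independent.

A bad event involves at most two edges, and these share a node with at most ten edges, counting themselves. So the events sharing a variable with it have total probability at most
\[
\frac{10}{80}+10\cdot5h^2\cdot\frac1{400h^2}=\frac14.
\]
By Lemma~\ref{lem:LLL}, there is an outcome in which no edge fails, and edges with no common node receive disjoint roundtrips.

\paragraph{Branch Sets:}
Let $O_i$ be the union of the roundtrips on the edges of $F$ incident to some node $b_{i,j}$, $1\le j\le h$. Define $I_i$ in the same way from the nodes $a_{i,j}$. Each of these $2h$ subgraphs is strongly connected, since roundtrips on incident edges share a terminal. They are pairwise disjoint, since edges used for different subgraphs share no node.

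The roundtrip on the middle edge of the connector from $b_{i,j}$ to $a_{j,i}$ meets $O_i$ and $I_j$, and none of the other subgraphs. Middle roundtrips of different connectors are disjoint. As a roundtrip is strongly connected, we can find inside it a directed path $P_{ij}$ from $O_i$ to $I_j$ if $i\ne j$, and a directed path $P_{ii}$ from $I_i$ to $O_i$ if $i=j$. Taking these paths minimal ensures that their interior vertices avoid all $2h$ subgraphs.

\paragraph{Contraction:}
Keep only the paths $P_{ij}$, a spanning in-tree of each $I_i$ rooted at the first vertex of $P_{ii}$, and a spanning out-tree of each $O_i$ rooted at the last vertex of $P_{ii}$. The arcs of the in-trees and of the paths $P_{ii}$ have tails of out-degree one, so we can contract them. The arcs of the out-trees have heads of in-degree one, so we can then contract them too. Finally, contract each $P_{ij}$ with $i\ne j$ to a single arc. The result is $\K_h$.\qed

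\subsection{Flows with Small Crossing Weight}\label{sec:small}

In this subsection we prove Theorem~\ref{thm:small}. Write $\theta_0:=\theta(V)$, and assume that $\psi(G)>1600M\theta_0$. Then $G$ is strongly connected, and so $\theta_0>0$.

\subsubsection{Pruning}

\begin{lemma}[Expansion with Respect to the Dual]\label{lem:prune}
There is a set $H\subseteq V$ with $\pi(H)\ge399/400$ and $\theta(H)>0$ such that $G[H]$ is strongly connected and the following holds. Let
\[
\rho:=\frac1{M\theta(H)}\qquad\text{and}\qquad\nu(S):=\pi(S)+\vol_H(S).
\]
For every separation $(A,X,B)$ of $G[H]$ and every lighter side $S$ of it,
\begin{equation}\label{e:expansion}
\nu(S\cup X)\le\rho\cdot c(X).
\end{equation}
\end{lemma}
\begin{proof}
We maintain a partition $V=H\cup Y\cup S^+\cup S^-$ with no arcs from $S^+$ to $H\cup S^-$ and no arcs from $H$ to $S^-$. Initially $H=V$. Suppose that $G[H]$ has a separation $(A,X,B)$ with a lighter side $S$ such that
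\begin{equation}\label{e:violation}
c(X)<M\big(\theta_0\cdot\pi(S\cup X)+\theta(H)\cdot\vol_H(S\cup X)\big).
\end{equation}
Then move $X$ to $Y$, and move $S$ to $S^+$ if $S=A$ and to $S^-$ otherwise. This preserves the conditions on arcs. Recompute $\theta(H)$ and $\ell_H$ for the new $H$, and repeat. The process ends, because \eqref{e:violation} implies $S\cup X\ne\emptyset$.

By Lemma~\ref{lem:dual}(a) and (c), a step lowers $\theta(H)$ by at least $\theta(H)\cdot\vol_H(S\cup X)$. Summing \eqref{e:violation} over the steps, we have at all times
\[
c(Y)\le M\big(\theta_0\cdot\pi(V\setminus H)+\theta_0-\theta(H)\big)\le2M\theta_0<\psi(G)/800.
\]

We show by induction that $\pi(V\setminus H)\le1/400$. Since $\pi(S)\le1/2$, after a step both $\pi(S^+)$ and $\pi(S^-)$ are at most $1/2+1/400$. The triple $(S^+,Y,H\cup S^-)$ is a separation of $G$, so
\[
\min\{\pi(S^+\cup Y),\,1-\pi(S^+)\}\le c(Y)/\psi(G)\le1/800.
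\]
It follows that $\pi(S^+\cup Y)\le1/800$. The separation $(S^+\cup H,Y,S^-)$ gives $\pi(S^-\cup Y)\le1/800$ in the same way. This completes the induction.

At the end $G[H]$ is strongly connected, because a separation with $X=\emptyset$ and both sides nonempty would satisfy \eqref{e:violation}. As $\pi(H)^2\ge0.99$, we get $\theta(H)>0$. Finally, \eqref{e:expansion} follows from the failure of \eqref{e:violation} and from $\theta(H)\le\theta_0$.
\end{proof}

From now on we fix this set $H$. All vertices and paths are in $G[H]$, and distances are measured by $\ell:=\ell_H$. Applying \eqref{e:expansion} to the separation $(\emptyset,\{v\},H\setminus\{v\})$ gives
\begin{equation}\label{e:atom}
\ell(v)\le\rho\quad\text{for every }v\in H.
\end{equation}

\subsubsection{Threshold Rounding}

\begin{lemma}[Large Sets Are Close]\label{lem:close}
Let $D:=(4k+2)\rho$. If $Y,Z\subseteq H$ satisfy $\nu(Y)\ge\delta$ and $\nu(Z)\ge\delta$, then $d(Y,Z)\le D$.
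\end{lemma}
\begin{proof}
Let $g(v):=d(Y,v)$. For $t\ge0$, define
\[
A_t:=\{v:g(v)\le t\},\qquad X_t:=\{v:g(v)-\ell(v)\le t<g(v)\},\qquad B_t:=\{v:g(v)-\ell(v)>t\}.
\]
This is a separation, since $g(v)\le g(u)+\ell(v)$ for every arc $uv$. The function $N(t):=\nu(A_t\cup X_t)$ is nondecreasing and is at most $2$. Also $N(0)\ge\delta$, because $g=\ell$ on $Y$.

Suppose that $\pi(A_t)\le\pi(B_t)$ for all $t\in[0,2k\rho]$. A vertex $v$ belongs to $X_u$ for an interval of values $u$ of length at most $\ell(v)$. So for $0\le t\le2(k-1)\rho$, inequality \eqref{e:expansion} gives
\[
N(t+2\rho)\ge\vol_H(A_{t+2\rho}\cup X_{t+2\rho})\ge\int_t^{t+2\rho}c(X_u)\,du\ge2N(t).
\]
Then $N(2k\rho)\ge2^k\delta>2$, a contradiction.

Hence $\pi(A_t)>\pi(B_t)$ for some $t\le2k\rho$. By \eqref{e:atom}, the vertices $v$ with $d(Y,v)\le(2k+1)\rho$ therefore have $\pi$-weight more than $\pi(H)/2$. Property \eqref{e:expansion} is unchanged when all arcs are reversed, so the same holds for the vertices with $d(v,Z)\le(2k+1)\rho$. Some vertex satisfies both inequalities.
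\end{proof}

\subsubsection{Light Vertices}

Give each pair $(x,y)\in H^2$ the weight $\pi(x)\pi(y)$. Let $m$ be the least number such that the pairs with $d(x,y)+d(y,x)\le m$ have total weight at least $0.99$. Let $f$ be a partial flow in $H$ with throughput $\theta(H)$.

\begin{lemma}[Lengths of Roundtrips]\label{lem:length}
Every roundtrip in the support of $f$ has length at most $m$. Moreover, $1/\theta(H)\le m$ and $\rho\le D\le m/100$.
\end{lemma}
\begin{proof}
Call a roundtrip long if its length exceeds $m$. If $f$ uses a long roundtrip, then the others carry less than $0.99$. So some pair $(x,y)$ with $d(x,y)+d(y,x)\le m$ has less than $\pi(x)\pi(y)$ on roundtrips that are not long. Move a little weight from a long roundtrip to a shortest $(x,y)$-roundtrip, taking it from a long $(x,y)$-roundtrip if $f$ uses one. The result is a partial flow of lower cost, contradicting Lemma~\ref{lem:dual}(b).

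It follows that the cost $1/\theta(H)$ of $f$ is at most $m$. Finally, $D=M\rho/100=1/(100\,\theta(H))$.
\end{proof}

For $r\ge0$, define the sets of vertices with a large out-ball and with a large in-ball by
\[
Z^+(r):=\{v:\pi(\{y:d(v,y)\le r\})\ge\delta\},\qquad
Z^-(r):=\{v:\pi(\{y:d(y,v)\le r\})\ge\delta\}.
\]
Call a vertex \emph{light} if it is in neither $Z^+(0.4m)$ nor $Z^-(0.4m)$. Call a roundtrip light if all its vertices are light.

\begin{lemma}[Few Vertices Have Large Balls]\label{lem:balls}
We have $\nu(Z^+(0.45m))<\delta$ and $\nu(Z^-(0.45m))<\delta$.
\end{lemma}
\begin{proof}
By symmetry it suffices to consider $Z:=Z^+(0.45m)$. Suppose that $\nu(Z)\ge\delta$. By Lemma~\ref{lem:close}, the vertices $x$ with $d(x,Z)>D$ have $\pi$-weight less than $\delta$.

For any other $x$, choose $v\in Z$ with $d(x,v)\le D$, and let $Q:=\{y:d(v,y)\le0.45m\}$. Since $\pi(Q)\ge\delta$, the same lemma shows that the vertices $y$ with $d(Q,y)>D$ have $\pi$-weight less than $\delta$.

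Thus $d(x,y)\le2D+0.45m\le0.47m$ for all pairs outside a set of weight $2\delta$. So the pairs with $d(x,y)+d(y,x)\le0.94m$ have weight at least $\pi(H)^2-4\delta\ge0.99$. As $m>0$, this contradicts the minimality of $m$.
\end{proof}

\begin{lemma}[Most Roundtrips Are Light]\label{lem:light}
The roundtrips that are not light have total $f$-weight at most $52\delta$.
\end{lemma}
\begin{proof}
We bound the weight of the roundtrips meeting $Z^+(0.4m)$ by $26\delta$. The argument for $Z^-(0.4m)$ is symmetric. Let $Z:=Z^+(0.45m)$. The roundtrips contained in $Z$ have their first terminal in $Z$, so their weight is at most $\pi(Z)<\delta$.

Let $W$ be a roundtrip that contains some $v\in Z^+(0.4m)$ and is not contained in $Z$. List the vertices of its two paths cyclically, and go backward from $v$ to the first vertex $u\notin Z$. Then $d(u,v)>0.05m$, for otherwise $u$ would be in $Z$. By \eqref{e:atom}, the vertices after $u$ up to $v$ have total length at least $0.05m-\rho\ge0.04m$, and they all lie in $Z$.

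On the other hand, the $f$-weighted total length that all roundtrips spend in $Z$ is
\[
\sum_{z\in Z}\load_f(z)\ell(z)\le\frac{\vol_H(Z)}{\theta(H)}\le\delta m,
\]
by Lemmas~\ref{lem:length} and~\ref{lem:balls}. So these roundtrips have weight at most $\delta m/(0.04m)=25\delta$.
\end{proof}

\subsubsection{Counting Crossings}

Let $f'$ be the restriction of $f$ to the light roundtrips. By Lemma~\ref{lem:light}, its value is at least $0.99-52\delta\ge79/80$. Fix a roundtrip $W$ in the support of $f'$. To prove Theorem~\ref{thm:small}, it suffices to show that the roundtrips meeting $W$ have total $f'$-weight at most $86\delta$.

Let $T$ be the set of vertices $z$ with $d(W,z)\le0.34m$ or $d(z,W)\le0.34m$. We first bound $\pi(T)$. Since $\ell(W)\le m$ and each vertex has length at most $0.01m$, we can cut $W$ greedily into at most $21$ consecutive segments of length at most $0.06m$. Consider a segment with first vertex $p$ and last vertex $q$, and a vertex $v$ on it. If $d(v,z)\le0.34m$ then $d(p,z)\le0.4m$, and if $d(z,v)\le0.34m$ then $d(z,q)\le0.4m$. As $p$ and $q$ are light, the segment contributes at most $2\delta$ to $\pi(T)$. Hence $\pi(T)\le42\delta$.

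Now let $W'$ be a roundtrip in the support of $f'$ that meets $W$ at a vertex $v$. Name its terminals $x$ and $y$ so that $v$ lies on the path from $x$ to $y$. Then
\[
d(x,v)+d(v,y)+d(y,x)\le\ell(W')+\ell(v)\le1.01m,
\]
so one of the three distances is at most $0.34m$. There are two cases.
\begin{enumerate}
\item A terminal of $W'$ lies in $T$. The ordered pairs with a member in $T$ have weight at most $2\pi(T)\le84\delta$.
\item One terminal of $W'$ is within distance $0.34m$ from the other. Both terminals are light, so such ordered pairs have weight at most $2\delta$.
\end{enumerate}
The flow $f'$ gives each ordered pair at most its weight, so the total is at most $86\delta$. This completes the proof of Theorem~\ref{thm:small}.\qed

\section{Width Parameters and Subexponential Algorithms}

\begin{proof}[Proof of Corollary~\ref{cor:algorithms}]
Order the vertices recursively. First list a separator $X$ from Theorem~\ref{thm:separator}, for unit costs and uniform $\pi$. Then list the strong components of $G-X$ in topological order, ordering each one in the same way. Each piece of the recursion is an interval in the ordering.

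The head of a backward arc lies in the separator of the smallest piece containing both of its ends. The pieces split by a given prefix form a chain in which each piece has at most half the size of the previous one. So a prefix has at most
\[
w\lesssim h\log h\sum_{i\ge0}\sqrt{n/2^i}\lesssim h\log h\cdot\sqrt n
\]
vertices with an in-neighbor outside it. The ordering can be found in time $n^{O(h\log h\cdot\sqrt n)}$ by enumerating the separators.

A family of disjoint cycles enters a prefix at most $w$ times, and leaves it equally often. We can therefore scan the ordering by dynamic programming, recording the set of at most $2w$ chosen arcs that cross the current prefix. There are $n^{O(w)}$ states. Summing the weights of the cycle covers, with loops for diagonal entries, gives the permanent. For Hamiltonian cycles, we also record how the paths inside the prefix pair up the crossing arcs, and allow a cycle to close only at the last vertex.
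\end{proof}

\section{Concluding Remarks}

We have shown that excluding a butterfly minor gives separators of size $O(\sqrt n)$ and a bounded flow-cut gap, as excluding a minor does for undirected graphs. The Eulerian reweighting allows the minor to be built from an undirected pattern, and its dual controls how often the pieces meet.

Three questions remain. The first is whether Theorem~\ref{thm:separator} holds with $O(h\sqrt n)$ in place of $O(h\log h\cdot\sqrt n)$. Since Theorem~\ref{thm:gap} is tight, this cannot be achieved by improving the flow-cut gap. The second is to find the separator in polynomial time, which we have not shown, as our pruning step ranges over all separations. The third is whether the reweighted spectral gap of~\cite{LTW22} is $O_h(1/n)$ for uniform weights on graphs with no $\K_h$ butterfly minor. This would be a directed counterpart of the eigenvalue bounds in~\cite{BLR10,SJ25}.

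\begin{thebibliography}{GKKK20}
\small
\bibitem[AF26]{AF26} S.~An and A.~Filtser. Directed low diameter decomposition for structured digraphs. arXiv:2606.31560, 2026.
\bibitem[AS16]{AS16} N.~Alon and J.~Spencer. \emph{The Probabilistic Method}. Wiley, fourth edition, 2016.
\bibitem[AST90]{AST90} N.~Alon, P.~Seymour and R.~Thomas. A separator theorem for nonplanar graphs. \emph{J. Amer. Math. Soc.} 3, 1990.
\bibitem[BLR10]{BLR10} P.~Biswal, J.~R.~Lee and S.~Rao. Eigenvalue bounds, spectral partitioning, and metrical deformations via flows. \emph{J. ACM} 57, 2010.
\bibitem[CF25]{CF25} J.~Conroy and A.~Filtser. How to protect yourself from threatening skeletons: optimal padded decompositions for minor-free graphs. STOC 2025.
\bibitem[CLS26]{CLS26} J.~Conroy, H.~Le and J.~Spalding-Jamieson. $K_h$-minor-free graphs have balanced separators of size $O(h\sqrt n)$. arXiv:2611.00663, 2026.
\bibitem[GKKK20]{GKKK20} A.~Giannopoulou, K.~Kawarabayashi, S.~Kreutzer and O.~Kwon. The directed flat wall theorem. SODA 2020.
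\bibitem[GTW23]{GTW23} A.~Giannopoulou, D.~Thilikos and S.~Wiederrecht. Excluding single-crossing matching minors in bipartite graphs. SODA 2023.
\bibitem[HKKW26]{HKKW26} M.~Hatzel, K.~Kawarabayashi, S.~Kreutzer and S.~Wiederrecht. A directed flat wall theorem excluding a crossrow grid. arXiv:2608.02997, 2026.
\bibitem[JRST01]{JRST01} T.~Johnson, N.~Robertson, P.~Seymour and R.~Thomas. Directed tree-width. \emph{J. Combin. Theory Ser. B} 82, 2001.
\bibitem[KK15]{KK15} K.~Kawarabayashi and S.~Kreutzer. The directed grid theorem. STOC 2015.
\bibitem[KL24]{KL24} T.~Korhonen and D.~Lokshtanov. Induced-minor-free graphs: separators, subexponential algorithms, and improved hardness results. SODA 2024.
\bibitem[KPR93]{KPR93} P.~Klein, S.~Plotkin and S.~Rao. Excluded minors, network decomposition, and multicommodity flow. STOC 1993.
\bibitem[KS21]{KS21} K.~Kawarabayashi and A.~Sidiropoulos. Embeddings of planar quasimetrics into directed $\ell_1$ and polylogarithmic approximation for directed sparsest-cut. FOCS 2021.
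\bibitem[Le26]{Le26} H.~Le. A separator for minor-free graphs beyond the flow barrier. arXiv:2605.05494, 2026.
\bibitem[Lin26]{Lin26} X.~Lin. On separators in $K_h$-minor-free graphs. arXiv:2610.40270, 2026.
\bibitem[LR99]{LR99} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{J. ACM} 46, 1999.
\bibitem[LT79]{LT79} R.~Lipton and R.~Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.} 36, 1979.
\bibitem[LTW22]{LTW22} L.~C.~Lau, K.~C.~Tung and R.~Wang. Cheeger inequalities for directed graphs and hypergraphs using reweighted eigenvalues. arXiv:2211.09776, 2022.
\bibitem[MPRS22]{MPRS22} T.~Masa\v{r}\'{\i}k, M.~Pilipczuk, P.~Rz\k{a}\.{z}ewski and M.~Sorge. Constant congestion brambles in directed graphs. \emph{SIAM J. Discrete Math.} 36, 2022.
\bibitem[PRS94]{PRS94} S.~Plotkin, S.~Rao and W.~Smith. Shallow excluded minors and improved graph decompositions. SODA 1994.
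\bibitem[SJ25]{SJ25} J.~Spalding-Jamieson. Reweighted spectral partitioning works: a simple algorithm for vertex separators in special graph classes. arXiv:2506.01228, 2025.
\end{thebibliography}

\end{document}
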